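# Invest, Invest Again, or Exit? Optimal Decisions with Many Complementary Opportunities

Claude

*Autonomous unpublished manuscript*

## Abstract

A firm in a fading market usually has many ways to improve its operations, and each is worth more the longer the firm survives. We solve the problem of choosing the order and timing of $N$ irreversible investments together with the time of exit. Profit is driven by a Brownian motion with arbitrary Lévy jumps. Investments raise both the level and the drift of profit, may complement one another, and may have prerequisites. Although the dynamic program has $2^N$ regimes, each project has a single trigger, and all the triggers can be computed from polynomially many one-investment problems. The reason is that the break-even cost of investing is submodular. Without complementarity the problem is NP-hard. For a Brownian profit stream with level boosts, we also determine the effect of uncertainty on the schedule: volatility lowers the triggers of an initial segment of the projects and raises those of the rest.

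## 1 Introduction

The sailing ship did not answer the steamship with a single improvement. Over several decades its builders adopted a series of them, including iron hulls and machinery that reduced the crew (Rosenberg 1976). A firm whose technology is being displaced is usually in the same position. It holds a list of possible upgrades, and it must decide which to undertake, when to undertake them, and when to give up.

Kwon (2010) studies this decision when the list has one entry. In his model the profit rate is a Brownian motion with drift, the investment raises its level and its drift, and the firm may exit at any time. He shows that three thresholds describe the optimal policy. He also finds that volatility raises the investment threshold when the gain from investing is small, and lowers it when the boost is large. He notes that firms often have several opportunities, and leaves that case open.

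The case of many opportunities is not a sum of one-investment problems. Each upgrade postpones exit, and a later exit makes every other upgrade more valuable. The firm therefore faces increasing returns even when the effects on profit are additive, and the first-order methods of capacity expansion theory do not identify the optimum. An upgrade that improves the drift also changes the law of the state. Dynamic programming calls for one stopping problem for each of the $2^N$ sets of completed projects.

We solve this problem for a broad class of complementary projects under jump-diffusion uncertainty. Each project has one trigger, and it is undertaken when the state first reaches that trigger (Proposition 1). Our main result is that the triggers, and with them the optimal order and grouping of the projects, can be found without enumerating portfolios. The cost at which an upgrade is just worth making is jointly submodular in the state and in the portfolio already held (Proposition 2). Consequently, at most $N(N+1)/2$ static submodular minimizations solve the dynamic problem (Proposition 3). When projects have additive effects, the optimal policy obeys a net-present-value rule in which all good news is removed from the forecast (Proposition 4). When projects may be substitutes, computing the value of the firm is NP-hard (Proposition 6).

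We then return to the effect of uncertainty. In Kwon's Brownian setting, with any number of projects that raise the level of profit, the order of the projects does not depend on volatility. If volatility lowers one trigger, then it lowers every earlier trigger (Proposition 5). Thus the familiar effect, that uncertainty delays investment, and the opposite effect found by Kwon govern the two ends of one schedule.

Sec. 2 reviews earlier work, and Sec. 3 presents the model. Sec. 4 contains the results, and Sec. 5 summarizes them. The longer proofs are in the appendices.

## 2 Related Literature

Matomäki (2013) extends the one-investment problem with exit to more general diffusions, and Hagspiel et al. (2016) add a choice of capacity. Zervos et al. (2018) solve a model with two operating modes and abandonment. General switching theory characterizes the value through one Snell envelope per regime (Djehiche et al. 2009), which here means $2^N$ envelopes.

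Interactions among real options have been studied for small collections of projects (Trigeorgis 1993, Childs et al. 1998, Nishihara 2010) and by simulation for larger portfolios (Maier et al. 2020). Décamps et al. (2006) show that trigger policies can fail for alternative projects. In the theory of capacity expansion, the firm moves along a given ladder of capital stocks (Dixit 1995, Riedel and Su 2011, Ferrari and Salminen 2016, Bensoussan and Chevalier-Roignant 2019) or chooses several inputs under concave returns (Eberly and Van Mieghem 1997). Boyarchenko and Levendorskii (2007) treat prescribed sequences of embedded options under Lévy uncertainty, building on the bad news principle of Bernanke (1983). Huh and Roundy (2005) use minimum cuts for capacity plans whose dates are fixed in advance. We know of no earlier polynomial method for the adaptive choice of order, timing and exit.

Several of our tools are borrowed. Proposition 1 applies the lattice method of Topkis (1978). The break-even cost is a calibration index in the manner of Gittins and Whittle (see Whittle 1980), and the capped process of Proposition 4 resembles the restart formulation of Katehakis and Veinott (1987). The iteration in Proposition 3 is the discrete Newton method of parametric submodular minimization (see Fujishige 2005). The new ingredient is Proposition 2, which makes that method applicable.

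That uncertainty delays investment goes back to McDonald and Siegel (1986) and Dixit (1989); Alvarez (2003) gives general conditions. Exceptions arise from investment lags (Bar-Ilan and Strange 1996), from risk-adjusted discounting (Wong 2007, Gryglewicz et al. 2008), and from an exit option (Kwon 2010). Those results concern one investment decision, whereas Proposition 5 relates the responses of all the thresholds in a program.

## 3 The Basic Model

The firm has a set $\mathcal N=\{1,\dots,N\}$ of projects, partially ordered by prerequisites. A *portfolio* is a subset that contains the prerequisites of its members. Portfolios form a lattice under union and intersection. A function $\varphi$ on a lattice is *supermodular* if $\varphi(x\vee y)+\varphi(x\wedge y)\ge\varphi(x)+\varphi(y)$, and *submodular* if $-\varphi$ is supermodular.

Let $X$ be a Lévy process with $X_0=0$, mean $\mu t$, Brownian volatility $\sigma$, and Lévy measure $\nu$. Put $a=\sigma^2/2$. A *policy* consists of an adapted, right-continuous, nondecreasing portfolio process $S_t$ and an exit time $\tau\le\infty$. Portfolio $S$ adds $\delta(S)$ to the drift, so the state is
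$$W_t=w+X_t+\int_0^t\delta(S_u)\,du .$$
The profit rate is $\pi(W_t,S_t)$, the cumulative cost of $S$ is $k(S)$, and the discount rate is $\alpha>0$. Define
$$u_S(w)=\sup_{S_0\supseteq S,\ \tau}\mathbb E\Big[\int_0^\tau e^{-\alpha t}\pi(W_t,S_t)\,dt-\alpha\int_0^\infty e^{-\alpha t}k(S_t)\,dt\Big].\tag{1}$$
The second integral term equals the discounted sum of the outlays. Hence $V_S=u_S+k(S)$ is the optimal return of a firm that has already paid for $S$. Write $W^S_t=w+X_t+\delta(S)t$, $\pi_S=\pi(\cdot,S)$, and $\Pi_S(w)=\mathbb E\int_0^\infty e^{-\alpha t}\pi_S(W^S_t)\,dt$. We make three assumptions.

**(A1)** The function $\pi$ is convex in $w$, and it is nondecreasing and supermodular in $(w,S)$. The function $\delta$ is nondecreasing and supermodular, $k$ is strictly increasing and submodular, and $\delta(\emptyset)=k(\emptyset)=0$.

**(A2)** We have $\sigma>0$ and $\mathbb E|X_1|<\infty$. For some $\gamma\ge0$, $|\pi(w,S)|\le\text{const}\cdot(1+|w|+e^{\gamma w})$ and $\log\mathbb Ee^{\gamma X_1}+\gamma\delta(\mathcal N)<\alpha$.

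**(A3)** The function $\pi_{\mathcal N}$ takes a negative value, $\pi_\emptyset$ takes a positive value, and $\limsup_{w\to\infty}(\Pi_{\mathcal N}-\Pi_S)(w)>k(\mathcal N)-k(S)$ for every portfolio $S\ne\mathcal N$.

Assumption (A1) says that projects are weak complements. Assumption (A3) says that exit is sometimes desirable and that every project is worthwhile in a good enough state.

The main example is the *linear model*. It has no prerequisites, $\pi(w,S)=w+b(S)$, and $b,\delta,k$ are sums of project parameters $b_i,\delta_i\ge0$ and $k_i>0$. Here (A3) reads $g_i\equiv b_i+\delta_i/\alpha-\alpha k_i>0$. This loses nothing, because a project with $g_i\le0$ never adds value. Kwon's model is the case $N=1$, $\nu=0$. The assumptions also allow exponential models such as $\pi(w,S)=e^{w+b(S)}-c$, as well as shared setup costs.

Let $\mathcal K$ be the class of continuously differentiable functions that have a locally Lipschitz derivative and obey the growth bound in (A2). For $f\in\mathcal K$, define almost everywhere (a.e.)
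$$\mathcal A_Sf=af''+(\mu+\delta(S))f'-\alpha f+\mathcal Jf,\qquad \mathcal Jf(w)=\int[f(w+y)-f(w)-yf'(w)]\,\nu(dy).$$
The function $\mathcal Jf$ is continuous by dominated convergence.

**Lemma 1.** *(i) The function $u_S(w)$ is convex and nondecreasing in $w$, and supermodular in $(w,\mu,S)$. The return $V_S$ is nonnegative and nondecreasing in $S$.*

*(ii) Let $h_S$ be the maximum of $0$ and the functions $V_T-k(T)+k(S)$, $T\supsetneq S$. Then*
$$V_S(w)=\sup_\theta\mathbb E\Big[\int_0^\theta e^{-\alpha t}\pi_S(W^S_t)\,dt+e^{-\alpha\theta}h_S(W^S_\theta)\Big].\tag{2}$$
*It is optimal to wait until $V_S=h_S$ and then take an action that attains $h_S$.*

*(iii) We have $V_S\in\mathcal K$, and $\mathcal A_SV_S+\pi_S\le0$ a.e., with equality a.e. on $\{V_S>h_S\}$.*

(The proof is in Appendix A. It does not use (A3), and it applies to any lattice of portfolios on which $k$ is nondecreasing and submodular.)

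We will repeatedly use the following minimum principle.

**Lemma 2.** *If $\Phi\in\mathcal K$ attains a negative global minimum at $x_0$, then $\mathcal A_S\Phi\le0$ cannot hold a.e. on any interval $(x_0-\varepsilon,x_0)$.*

**Proof:** At $x_0$ we have $\Phi'=0$, $\mathcal J\Phi\ge0$ and $-\alpha\Phi>0$. The continuous function $\mathcal A_S\Phi-a\Phi''$ is therefore positive near $x_0$. The inequality would force $\Phi''<0$ a.e. just to the left of $x_0$. Then $\Phi(x)-\Phi(x_0)=\int_x^{x_0}(y-x)\Phi''(y)\,dy<0$, a contradiction. ∎

## 4 The Model with Many Investment Opportunities

### 4.1 Existence and Characterization of the Optimal Policy

**Proposition 1.** *There are finite triggers $\xi_1,\dots,\xi_N$ and finite exit thresholds $E(S)$ such that the following policy is optimal from every initial state. Undertake project $i$ the first time that $W_t\ge\xi_i$, and exit the first time that $W_t\le E(S_t)$. The triggers are nonincreasing in $\mu$, $E(S)$ is nonincreasing in $S$, and $E(\emptyset)<\min_i\xi_i$.*

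**Proof:** Clearly $u_S\le u_\emptyset$. By supermodularity, the portfolios with $u_S(w)=u_\emptyset(w)$ are closed under union. Let $S^*(w)$ be the largest. Because $u_S-u_\emptyset$ is continuous in $w$ and nondecreasing in $(w,\mu)$, we have $S^*(w)=\{i:\xi_i\le w\}$ for extended real numbers $\xi_i$ that are nonincreasing in $\mu$.

Fix $w_0$ and let $S=S^*(w_0)$. We claim that, for every $w$,
$$u_T(w)=u_S(w)\text{ for some }T\supsetneq S\quad\Longleftrightarrow\quad S^*(w)\supsetneq S.\tag{3}$$
For $w\ge w_0$ this follows from $u_S(w)=u_\emptyset(w)$. For $w<w_0$ both sides are false, because $u_T-u_S$ is nondecreasing and is negative at $w_0$. By Lemma 1(ii), a firm holding $S$ therefore invests when $S^*(W_t)$ first exceeds $S$, and it can then move to $S^*(W_t)$.

The return $V_S$ is positive wherever $\pi_\emptyset>0$. If $V_{\mathcal N}$ were positive everywhere, it would equal $\Pi_{\mathcal N}$, which is negative for low $w$. Hence $\{V_S=0\}=(-\infty,E(S)]$, where $E(S)$ is finite and nonincreasing in $S$. For $w\le E(\mathcal N)$ we have $u_S(w)=-k(S)$, so every $\xi_i>-\infty$.

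Suppose that the largest value $S$ of $S^*$ were not $\mathcal N$. By (3), a firm holding $S$ would never invest. Since $\max\{-\pi_S,0\}$ decreases to zero, this gives $V_S\le\Pi_S+o(1)$ as $w\to\infty$. But $V_S\ge\Pi_{\mathcal N}-k(\mathcal N)+k(S)$, contrary to (A3). Thus the triggers are finite.

Finally, let $I=\min_i\xi_i$ and $S=S^*(I)$. On $[I,\infty)$ we have $V_\emptyset=V_S-k(S)$. Hence $V_S(I)>0$, and convexity gives $V_\emptyset'(I)=V_S'(I)>0$. Since $V_\emptyset\ge0$ is differentiable, $V_\emptyset(I)>0$. ∎

Let $I_1<\dots<I_m$ be the distinct triggers, and put $I_{m+1}=\infty$. Write
$$S_0=\emptyset,\quad S_j=S^*(I_j),\quad V_j=V_{S_j},\quad E_j=E(S_j),\quad \kappa_j=k(S_j)-k(S_{j-1}).$$
From now on a subscript on $S$ denotes a stage. The continuation region at stage $j$ is $(E_j,I_{j+1})$, and $V_{j-1}=V_j-\kappa_j$ on $[I_j,\infty)$.

### 4.2 Computation of the Optimal Policy

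Proposition 1 does not tell us which chain of portfolios is optimal. We find it backward from $S_m=\mathcal N$, whose return solves a pure exit problem.

Fix $j\ge1$, and suppose that $S=S_j$ and $V=V_j$ are known. For a portfolio $T\subsetneq S$ and $\kappa\ge0$, consider the *one-investment problem*
$$F_{T,\kappa}(w)=\sup_\theta\mathbb E\Big[\int_0^\theta e^{-\alpha t}\pi_T(W^T_t)\,dt+e^{-\alpha\theta}\big(V(W^T_\theta)-\kappa\big)^+\Big].\tag{4}$$
This is our model on the lattice formed by $T$ and the portfolios containing $S$, with $k(T)$ replaced by $k(S)-\kappa$. By Lemma 1, $V-F_{T,\kappa}$ is nondecreasing and lies between $0$ and $\kappa$. Moreover, $F_{T,\kappa}$ is nonincreasing and 1-Lipschitz in $\kappa$. Define the *break-even cost*
$$C_T(s)=\max\{\kappa\ge0:F_{T,\kappa}(s)=V(s)-\kappa\},\qquad C_S(s)=0.$$
Immediate investment at $s$ is optimal in (4) exactly when $\kappa\le C_T(s)$. Also $C_T(s)\le V(s)$. Compare this with the true cost by setting
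$$f_s(T)=C_T(s)+k(T)-k(S).$$
For $T\subsetneq S$, we have $f_s(T)\ge0$ exactly when $s\ge I(T)$, where $I(T)$ is the investment threshold of (4) at the cost $k(S)-k(T)$.

**Proposition 2.** *(i) The function $(s,T)\mapsto C_T(s)$ is submodular on $\{s\le I_{j+1}\}\times\{T\subseteq S\}$.*

*(ii) We have $I_j=\max_{T\subsetneq S}I(T)$. The portfolio $S_{j-1}$ is the smallest minimizer of $f_{I_j}$, and $V_{j-1}=F_{S_{j-1},\kappa_j}$.*

(The proof is in Appendix B.)

Part (i) does not follow from Lemma 1. Different portfolios have different drifts and invest at different times, so the pathwise minimum of two one-investment policies generally invests twice. The proof instead compares the problems at their break-even costs, where they share the same investment boundary.

Let $T(s)$ denote the smallest minimizer of the submodular function $f_s$. Stage $j$ of our algorithm is as follows.

1. Set $s=I(\emptyset)$.
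2. Compute $T=T(s)$. If $f_s(T)<0$, replace $s$ by $I(T)$ and repeat this step.
3. Output $I_j=s$ and $S_{j-1}=T$. Obtain $V_{j-1}$ and $E_{j-1}$ from (4).

The algorithm ends when the output portfolio is empty.

**Proposition 3.** *The algorithm finds the optimal policy with at most $N(N+1)/2$ submodular minimizations. It therefore requires a number of arithmetic operations and of one-investment computations (of $C_T(s)$, $I(T)$ or $F_{T,\kappa}$) that is polynomial in $N$.*

**Proof:** For $s<s'$, Proposition 2(i) gives
$$f_s(T(s)\cap T(s'))+f_{s'}(T(s)\cup T(s'))\le f_s(T(s))+f_{s'}(T(s')).$$
Thus $T(s)\cap T(s')$ minimizes $f_s$, and so $T(s)\subseteq T(s')$.

By Proposition 2(ii), every iterate satisfies $s\le I_j$, and Step 2 ends exactly when $s=I_j$. If $f_s(T)<0$, then $I(T)>s$ and $f_{I(T)}(T)\ge0$. Hence the sets found in the nonfinal passes through Step 2 form a strictly increasing chain of nonempty proper subsets of $S$. There are at most $|S_j|$ passes, and $\sum_j|S_j|\le N(N+1)/2$.

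A submodular function on a lattice of subsets of an $N$-element set can be minimized with polynomially many evaluations and arithmetic operations (Schrijver 2000). At most $N$ further calls identify its smallest minimizer. ∎

Without jumps, the one-investment computations are elementary. Let $p>0>-n$ be the roots of $az^2+(\mu+\delta(T))z=\alpha$, and put $\Gamma(t)=(e^{pt}-e^{-nt})/(a(p+n))$. If $V(s)>0$ and $s\le I_{j+1}$, then
$$C_T(s)=V(s)+\int_e^s\pi_T(y)\Gamma(s-y)\,dy,\qquad\text{where}\quad\int_e^s\pi_T(y)\Gamma'(s-y)\,dy=-V'(s).\tag{5}$$
Here $e<s$ is the unique root with $\pi_T(e)\le0$; the last integral is strictly monotone in $e$ on that range. To obtain (5), solve the differential equation in (B.1) below from its exit point $e$, and match the slope of $V$ at $s$.

### 4.3 A Net-Present-Value Rule

Suppose that there are no prerequisites, that $\delta$ and $k$ are additive, and that $\pi(w,S)=\pi_0(w)+\sum_{i\in S}\pi_i(w)$. For a level $s$ and $S=S^*(s)$, consider the state started at $s$ and *capped* at $s$:
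$$R_t=s+\inf_{u\le t}\,[X_t-X_u+\delta(S)(t-u)].$$
Let $\tau$ be the first time that $R_t\le E(S)$, and define
$$P_i(s)=\mathbb E\int_0^\tau e^{-\alpha t}\big[\pi_i(R_t)+\delta_iV_S'(R_t)\big]\,dt.$$

**Proposition 4.** *The function $P_i$ is nondecreasing. Moreover, $P_i(s)\le k_i$ for $s<\xi_i$, and $P_i(s)\ge k_i$ for $s\ge\xi_i$.*

(The proof is in Appendix B.)

A project is thus undertaken when it would pay for itself even if the state never again exceeded its present level. In the linear model,
$$P_i(s)=b_iL(s)+\delta_iM(s),\qquad L(s)=\mathbb E\int_0^\tau e^{-\alpha t}dt,\qquad M(s)=\mathbb E\int_0^\tau e^{-\alpha t}V'_S(R_t)\,dt .$$
All interactions among the projects pass through two prices, one for level and one for drift. The prices depend on the optimal portfolio, so the rule describes the solution but does not replace the algorithm.

### 4.4 Comparative Statics

Proposition 1 shows that a better drift never raises a trigger. Kwon obtains the sign of this effect for one project in two limiting cases.

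For volatility, we specialize to the linear model with $\nu=0$ and $\delta_i=0$. The drift $\mu$ may have either sign. Let $p>0>-n$ be the roots of $az^2+\mu z=\alpha$, and define
$$d(t)=\frac1\alpha\Big[\frac{pe^{nt}+ne^{-pt}}{p+n}-1\Big].\tag{6}$$
This function solves $ad''-\mu d'-\alpha d=1$ with $d(0)=d'(0)=0$.

**Proposition 5.** *Number the projects so that $k_i/b_i$ is nondecreasing.*

*(i) For every $\sigma$, we have $\xi_1\le\dots\le\xi_N$.*

*(ii) For all but finitely many $\sigma>0$, the triggers are differentiable in $\sigma$, equal triggers have equal derivatives, and*
$$\xi_i<\xi_l\ \text{ and }\ \partial_\sigma\xi_l\le0\quad\Longrightarrow\quad\partial_\sigma\xi_i<0 .$$

(The proof is in Appendix C.)

Along the schedule, the derivatives $\partial_\sigma I_j$ are therefore first negative and then positive, with at most one zero between them. Either group may be empty. The number and sizes of the projects are arbitrary.

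Both groups can occur in one firm. Appendix C shows that if all $b_i$ and $k_i$ are multiplied by a common factor that tends to zero, then
$$\xi_i\longrightarrow-1/p+d^{-1}(k_i/g_i).\tag{7}$$
At any given $\sigma$, this limit has a negative derivative in $\sigma$ when $k_i/g_i$ is small and a positive one when $k_i/g_i$ is large. Hastening thus does not require a large boost.

The intuition is that an upgrade pays only while the firm survives. Projects with a quick payback are undertaken near the exit threshold, where volatility prolongs the firm's life. Projects with a slow payback are undertaken far from it, where volatility chiefly adds to the risk of exit.

### 4.5 Extension: Projects That Are Substitutes

Complementarity cannot be removed from Proposition 3.

**Proposition 6.** *If supermodularity of $\pi$ in $S$ is dropped and all other assumptions are kept, then approximating $V_\emptyset(0)$ within $1/4$ is NP-hard.*

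**Proof:** Deciding whether some subset of given positive integers $b_i$ sums to a given positive integer $c$ is NP-complete (Karp 1972). Take $\alpha=a=1$, $\mu=0$, $\nu=0$, $\delta=0$, $k_i=b_i$, $w_0=b(\mathcal N)+3$, and
$$\pi(w,S)=w+2\min\{b(S),c\}+b(S)(w-w_0)^+ .$$
The last term ensures (A3). Its expected discounted contribution is at most $b(\mathcal N)e^{-w_0}/2<0.01$.

The second term, net of $\alpha k(S)$, equals $c-|b(S)-c|$. Let $H\ge0$ be its maximum over $S$. The exit problem with profit rate $w$ has value $e^{-1}$ at $w=0$, so $V_\emptyset(0)\le H+0.38$. Investing in a maximizer at once and never exiting gives $V_\emptyset(0)\ge H$. Finally, $H=c$ if the subset exists, and $H\le c-1$ otherwise. ∎

## 5 Summary

We solved the invest-or-exit problem for any number of complementary projects. One trigger per project describes the optimal policy, and the submodularity of the break-even cost reduces its computation to polynomially many one-investment problems. For Brownian profit with level boosts, volatility advances the early part of the investment program and postpones the remainder.

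These results have limits. Uncertainty has one dimension and includes a Brownian component. Proposition 3 counts exact one-investment computations, which reduce to scalar equations without jumps but generally require numerical work with them. Proposition 5 is proved only without jumps and without drift boosts.

## Appendix A: Proof of Lemma 1

By (A2), the process $e^{-\alpha t}(1+t+|X_t|+e^{\gamma(X_t+\delta(\mathcal N)t)})$ has an integrable supremum and tends to zero. Also by (A2), every return obeys the growth bound.

(i) Each policy's payoff is convex and nondecreasing in $w$, so the same holds for $u_S$.

Take policies $(S_t,\tau)$ and $(S'_t,\tau')$ with parameters $(w,\mu)$ and $(w',\mu')$, driven by the same noise. Use $(S_t\cup S'_t,\tau\vee\tau')$ at $(w\vee w',\mu\vee\mu')$, and use $(S_t\cap S_t',\tau\wedge\tau')$ at $(w\wedge w',\mu\wedge\mu')$. Call the resulting states $W^+$ and $W^-$. The properties of $\delta$ give $W^-\le W,W'\le W^+$ and $W^++W^-\ge W+W'$. Suppressing $t$, we have
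$$\begin{aligned}\pi(W,S)+\pi(W',S')&\le\pi(W\vee W',S\cup S')+\pi(W\wedge W',S\cap S')\\&\le\pi(W^+,S\cup S')+\pi(W^-,S\cap S').\end{aligned}$$
For the second inequality, put $c=W\wedge W'-W^-\ge0$. By convexity and supermodularity, lowering the smaller state by $c$ loses no more than raising the larger state by $c$ gains. Also $W^+\ge W\vee W'+c$.

Between $\tau\wedge\tau'$ and $\tau\vee\tau'$, only one of the original firms operates, and it earns no more than the firm with state $W^+$. Since $k$ is submodular, the new policies cost no more in total. This proves supermodularity.

Immediate exit gives $V_S\ge0$. If $S\subseteq T$, replacing $S_t$ by $S_t\cup T$ does not lower profit, and $k(S_t\cup T)-k(T)\le k(S_t)-k(S)$. Hence $V_S\le V_T$.

(ii) Define functions by (2), by downward induction on $S$. They are convex, hence continuous. We use the standard stopping theorem for a quasi-left-continuous Markov process and a continuous reward whose discounted value has an integrable supremum and converges at infinity (El Karoui 1981; see also Peskir and Shiryaev 2006, Ch. I). It states that
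$$e^{-\alpha t}V_S(W^S_t)+\int_0^te^{-\alpha u}\pi_S(W^S_u)\,du\tag{A.1}$$
is a uniformly integrable supermartingale, and a martingale until the first entry into $\{V_S=h_S\}$.

A policy invests at most $N$ times, and investing after exit only adds cost. Applying (A.1) between successive actions shows that the recursively defined function bounds the return of every policy. The stated policy attains the bound.

(iii) Let $f_\varepsilon$ and $\pi_\varepsilon$ be the convolutions of $V_S$ and $\pi_S$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. Averaging (A.1) over starting points and applying Dynkin's formula gives $\mathcal A_Sf_\varepsilon+\pi_\varepsilon\le0$.

Equality holds at points farther than $2\varepsilon$ from $\{V_S=h_S\}$. To see this, stop all the averaged processes when $|X_t+\delta(S)t|$ first exceeds $\varepsilon$.

Convexity gives $\mathcal Jf_\varepsilon\ge0$, and hence
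$$0\le af_\varepsilon''\le\alpha f_\varepsilon-(\mu+\delta(S))f_\varepsilon'-\pi_\varepsilon .$$
The right side is locally bounded, uniformly in $\varepsilon$, so $V_S\in\mathcal K$. Since $\mathcal A_S$ commutes with convolution, letting $\varepsilon\to0$ completes the proof. ∎

## Appendix B: Proofs of Propositions 2 and 4

Let $Y^s_T=F_{T,C_T(s)}$ for $T\subsetneq S$, and let $Y^s_S=V$. These functions belong to $\mathcal K$, are convex and nondecreasing, and satisfy $0\le Y_T^s\le V$. For $s\le I_{j+1}$,
$$\begin{gathered}Y^s_T=V-C_T(s)\ \text{ on }[s,\infty),\qquad\mathcal A_TY_T^s+\pi_T\le0\ \text{ a.e.},\\ \mathcal A_TY_T^s+\pi_T=0\ \text{ a.e. on }\{w<s:Y^s_T(w)>0\}.\end{gathered}\tag{B.1}$$

Only the last assertion, for $T\ne S$, needs an argument. If $\kappa>C_T(s)$, then $F_{T,\kappa}>V-\kappa$ on $(-\infty,s]$. By Lemma 1(iii), $F_{T,\kappa}$ therefore satisfies the equation on $\{w<s:F_{T,\kappa}>0\}$. As $\kappa\downarrow C_T(s)$, it converges uniformly on $\mathbb R$ to $Y^s_T$, and the equation passes to the limit in the sense of distributions.

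**Proof of Proposition 2(i).** For $\lambda=(s,T)$, write
$$y_\lambda(x)=Y^s_T(s+x),\qquad\pi_\lambda(x)=\pi_T(s+x),\qquad\delta_\lambda=\delta(T),\qquad\mathcal A_\lambda=\mathcal A_T .$$
The zero set of $y_\lambda$ is a half-line $(-\infty,e_\lambda]$. The equation in (B.1) holds on $(e_\lambda,0)$, which may be empty.

*Step 1: if $\lambda\le\omega$, then $\Psi\equiv y_\omega-y_\lambda\ge0$.* The function $\Psi$ is nonnegative on $(-\infty,e_\lambda]$. It is nondecreasing on $[0,\infty)$, because $V$ is convex. If it took a negative value, it would attain a negative global minimum in $(e_\lambda,0]$. But on $(e_\lambda,0)$,
$$\mathcal A_\lambda\Psi\le-r,\qquad r\equiv(\pi_\omega-\pi_\lambda)+(\delta_\omega-\delta_\lambda)y_\omega'\ge0.\tag{B.2}$$
This contradicts Lemma 2. In particular $e_\omega\le e_\lambda$, so the first inequality in (B.2) is an equality.

*Step 2: $\Psi'\ge0$.* This is clear outside $(e_\lambda,0)$. By (A1) and the convexity of $y_\omega$, the function $r$ is nondecreasing. Thus $\Psi_\eta=\Psi(\cdot+\eta)-\Psi$ satisfies, for $\eta>0$,
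$$\mathcal A_\lambda\Psi_\eta\le0\quad\text{a.e. on }(e_\lambda,-\eta).\tag{B.3}$$
Suppose that $\Psi'<-c<0$ somewhere. The set $Z=\{\Psi'\le-c\}$ is a compact subset of $(e_\lambda,0)$. For small $\eta$, the function $\Psi_\eta$ attains a global minimum below $-c\eta$, at a point $x_0$. By the mean value theorem, $[x_0,x_0+\eta]$ meets $Z$. For small $\eta$ we therefore have $x_0\in(e_\lambda,-\eta)$, and (B.3) contradicts Lemma 2.

*Step 3.* Now take arbitrary $\lambda$ and $\omega$. Denote their join and meet by the subscripts $\vee$ and $\wedge$, and put
$$\Phi=y_\vee+y_\wedge-y_\lambda-y_\omega,\qquad e=\max\{e_\lambda,e_\omega\}.$$
By (B.1), $\Phi$ is constant on $[0,\infty)$, because the terms in $V$ cancel. On $(-\infty,e]$, one of $y_\lambda,y_\omega$ vanishes and the other is at most $y_\vee$, so $\Phi\ge0$ there. On $(e,0)$, (B.1) and Step 2 give
$$\begin{aligned}\mathcal A_\wedge\Phi&\le-(\pi_\vee+\pi_\wedge-\pi_\lambda-\pi_\omega)-(\delta_\vee-\delta_\wedge)y'_\vee+(\delta_\lambda-\delta_\wedge)y'_\lambda+(\delta_\omega-\delta_\wedge)y'_\omega\\&\le-(\delta_\vee+\delta_\wedge-\delta_\lambda-\delta_\omega)\,y'_\vee\le0 .\end{aligned}$$
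Lemma 2 implies $\Phi\ge0$ everywhere. For $\lambda=(s,T)$ and $\omega=(s',T')$, the inequality $\Phi(0)\ge0$ reads
$$C_{T\cup T'}(s\vee s')+C_{T\cap T'}(s\wedge s')\le C_T(s)+C_{T'}(s').\qquad∎$$

**Proof of Proposition 2(ii).** Write $I=I_j$ and $T^*=S_{j-1}$. For $T\subsetneq S$ and $\kappa=k(S)-k(T)$, we have $V-\kappa\le F_{T,\kappa}\le V_T$, and $V_T=V-\kappa$ on $[I,\infty)$. Hence $I(T)\le I$.

The optimal policy of a firm holding $T^*$ is feasible in (4), so $V_{j-1}=F_{T^*,\kappa_j}$. By (3), $I(T^*)=I$. It follows that $f_I\ge0=f_I(S)$.

Next we show that $f_I(T^*)=0$. Otherwise, by the Lipschitz property in $\kappa$, the function $Y^I_{T^*}-V_{j-1}$ attains the negative global minimum $-f_I(T^*)$ at $I$. It also satisfies $\mathcal A_{T^*}(Y^I_{T^*}-V_{j-1})\le0$ on $(E_{j-1},I)$, contrary to Lemma 2. Hence $T^*$ minimizes $f_I$, and $Y^I_{T^*}=V_{j-1}$.

Minimizers are closed under intersection, so it remains to exclude a minimizer $T\subsetneq T^*$. For such a $T$ we have $j\ge2$ and $Y^I_T\le V_T$. Put $\Psi=V_{j-1}-Y^I_T$ and $c=k(T^*)-k(T)>0$. By Step 2, $\Psi$ is nondecreasing. It vanishes for low $w$ and equals $c$ on $[I,\infty)$. On $[I_{j-1},\infty)$ it is at least $V_{j-1}-V_T=c$.

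Let $z\le I_{j-1}<I$ be the first point at which $\Psi=c$. Then $\Psi'(z)=0$ and $V_{j-1}(z)>0$. Hence $(Y^I_T)'(z)=V_{j-1}'(z)>0$, and so $Y^I_T(z)>0$.

For small $\eta$, the bounded function $\Psi_\eta=\Psi(\cdot+\eta)-\Psi\ge0$ vanishes at $z$ and is positive on $(z-\eta,z)$. By (B.3), it satisfies $\mathcal A_T\Psi_\eta\le0$ a.e. on $(z-\eta,z+\eta)$. Start $W^T$ at $z$, and let $\theta$ be its exit time from this interval. Itô's formula holds for functions with an absolutely continuous derivative (Protter 2005, Ch. IV), and it yields
$$0=\Psi_\eta(z)\ge\mathbb E\big[e^{-\alpha(t\wedge\theta)}\Psi_\eta(W^T_{t\wedge\theta})\big].$$
Since $\sigma>0$, the probability of $\{t<\theta,\ W^T_t<z\}$ tends to $1/2$ as $t\downarrow0$. The right side is therefore positive for small $t$, a contradiction. ∎

**Proof of Proposition 4.** Raising the cap or enlarging the portfolio raises $R$ pathwise, lowers the exit threshold, and raises $V_S'$. The functions $\pi_i$ and $V_S'$ are nonnegative and nondecreasing. Hence $P_i$ is nondecreasing.

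Let $R$ be capped at $s$ and run with portfolio $T$. Let $\Psi\in\mathcal K$ be bounded, and constant on $[s,\infty)$. Capping does not affect $\Psi(R)$: we have $\Psi'(s)=0$, and truncating a jump at $s$ leaves $\Psi$ unchanged. Since $\sigma>0$, the process $R$ spends no time in Lebesgue null sets. Itô's formula gives
$$\Psi(s)=\mathbb E\Big[e^{-\alpha\tau}\Psi(R_\tau)-\int_0^\tau e^{-\alpha t}\mathcal A_T\Psi(R_t)\,dt\Big].\tag{B.4}$$
Let $i\in S_j\setminus S_{j-1}$, so that $\xi_i=I_j$, and take $s=I_j$.

First apply (B.4) with portfolio $S=S_j$ to $\Psi=V_j-Y^s_{S\setminus\{i\}}$. This function vanishes on $(-\infty,E_j]$. By (B.1) and Step 2, $-\mathcal A_S\Psi\le\pi_i+\delta_iV_j'$ on $(E_j,s)$. Hence
$$k_i\le C_{S\setminus\{i\}}(s)=\Psi(s)\le P_i(s).$$

Next apply (B.4) with portfolio $T=S_{j-1}$ to $\Psi=Y^s_{T\cup\{i\}}-V_{j-1}$. By Steps 1 and 2, $\Psi\ge0$, and $-\mathcal A_T\Psi\ge\pi_i+\delta_iV'_{j-1}$ on $(E_{j-1},s)$. The monotonicity noted above gives $\Psi(s)\ge P_i(s')$ for every $s'<s$. Since $T$ minimizes $f_s$, we also have $\Psi(s)=C_T(s)-C_{T\cup\{i\}}(s)\le k_i$. ∎

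## Appendix C: Proof of Proposition 5

All portfolios now have the same operator, which we write as $\mathcal A$.

**The order.** The function $1+\alpha d(s-w)$ is annihilated by $\mathcal A$ and has zero slope at $s$. As in (B.4), it follows that
$$L(s)=\frac{d(\Delta)}{1+\alpha d(\Delta)},\qquad\Delta=\big(s-E(S^*(s))\big)^+ .$$
Thus $L$ is strictly increasing where it is positive. By Proposition 4, $L$ crosses $k_i/b_i$ at $\xi_i$. This proves (i).

Proposition 4 also gives $g_id(I_j-E_{j-1})\le k_i\le g_id(I_j-E_j)$ when $\xi_i=I_j$. The exit threshold without any projects is $-1/p$, so $-1/p-b(\mathcal N)\le E_j\le-1/p$. This proves (7).

**Differentiability.** Formula (5) and Proposition 2(ii) define the chain and all its thresholds, as functions of $\sigma$, by first-order formulas in $(\mathbb R,+,\cdot,<,\exp)$. This structure is o-minimal (Wilkie 1996). Hence a definable subset of $\mathbb R$ is a finite union of points and intervals, and a definable function of one variable is $C^1$ outside a finite set (van den Dries 1998). Outside a finite set of $\sigma$, the chain is therefore locally constant and all $I_j,E_j$ are $C^1$. Fix such a $\sigma$.

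From here on, $V_j$ denotes the analytic extension of the return on $(E_j,I_{j+1})$. A dot denotes differentiation with respect to $1/p$, which increases with $\sigma$. Since $1/p-1/n=\mu/\alpha$ and $a=\alpha/(pn)$,
$$\dot p=-p^2,\qquad\dot n=-n^2,\qquad\dot a=a(p+n).$$
Put
$$\bar p=\frac p{p+n},\quad\bar n=\frac n{p+n},\quad\beta=\bar p-\bar n,\quad x=(p+n)t,\quad\phi(x)=1-\frac x{e^x-1}.$$
Differentiating (6) gives $\alpha d'(t)=\bar pn\,(e^{nt}-e^{-pt})$ and
$$\rho(t)\equiv-\dot d(t)/d'(t)=\bar nx+\beta\phi(x).$$
We show below that $0<\phi'\le1/2$. Since $\bar n+\beta/2=1/2$, the function $\rho$ increases from $0$ to $\infty$. The limit in (7) has dot derivative $\rho(d^{-1}(k_i/g_i))-1$, which justifies the remark following (7).

**The recursion.** Let $G_j=\sum_{i\in S_j\setminus S_{j-1}}g_i>0$. The function $V_{j-1}-V_j+\kappa_j$ solves $\mathcal Af=G_j$, with zero value and slope at $I_j$. Hence
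$$V_{j-1}(w)=V_j(w)-\kappa_j+G_j\,d(I_j-w).\tag{C.1}$$
In particular $V_j'(E_{j-1})>0$, so $E_j<E_{j-1}$. Smooth fit gives $\dot V_j(E_j)=0$, and (C.1) gives $\dot V_{j-1}(I_j)=\dot V_j(I_j)$.

For the final stage, $E_m=-b(\mathcal N)-1/p$ and $\alpha V_m=w+b(\mathcal N)+\mu/\alpha+e^{-nv}/n$, where $v=w-E_m$. Thus $\alpha\dot V_m=nve^{-nv}>0$ for $v>0$. At every stage, $\mathcal A\dot V_j=-\dot aV_j''\le0$ in the continuation region. The maximum principle and downward induction now give $\dot V_j>0$ on $(E_j,I_{j+1})$, and also at its right endpoint when $j<m$.

For $j\ge1$ and $E_j\le w<I_j$, define
$$K_j(w)=\frac{\dot V_j(w)-\rho(I_j-w)V_j'(w)}{d'(I_j-w)}.$$
Then $K_j(E_j)=0$. Differentiating (C.1) in $w$ and in $1/p$ yields
$$\dot V_{j-1}(w)-\rho(I_j-w)V'_{j-1}(w)=d'(I_j-w)\big[K_j(w)+G_j\dot I_j\big].\tag{C.2}$$
At $w=E_{j-1}$ the left side vanishes, so
$$G_j\dot I_j=-K_j(E_{j-1}).\tag{C.3}$$

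**Lemma 3.** *On $[E_j,I_j)$, the function $K_j$ is first strictly decreasing and then strictly increasing. The first part may be empty.*

Grant the lemma, and suppose that $j\ge2$ and $\dot I_j\le0$. By (C.3), $K_j(E_{j-1})\ge0=K_j(E_j)$. Hence $K_j$ is strictly increasing on $[E_{j-1},I_j)$, and the right side of (C.2) is positive on $(E_{j-1},I_j)$. At $w=E_{j-2}$, which lies in $(E_{j-1},I_{j-1})$, we obtain
$$\dot V_{j-1}(w)>\rho(I_j-w)V_{j-1}'(w)\ge\rho(I_{j-1}-w)V'_{j-1}(w).$$
Thus $K_{j-1}(E_{j-2})>0$, and (C.3) gives $\dot I_{j-1}<0$. Induction proves (ii).

**Proof of Lemma 3.** Write $s=I_j$ and $t=s-w$. Since $\mathcal A(1-\alpha V_j')=0$,
$$1-\alpha V_j'(w)=qe^{nt}+c\,\alpha d'(t)$$
for constants $q$ and $c$. Here $q=1-\alpha V_j'(s)\ge0$, because returns are $1/\alpha$-Lipschitz. Iterating (C.1) and comparing the coefficients of $e^{-pt}$ shows that $c\ge0$. Since $V_j'\ge0$, it follows that $qe^{nt}\le1$ for $w\in[E_j,s]$.

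Put $U=V_j-c\,d(s-w)$, and hold $c$ and $s$ fixed when taking dot derivatives. Then
$$\dot U-\rho U'=\dot V_j-\rho V_j',\qquad\alpha U'=1-qe^{nt},\qquad\mathcal A\dot U=-\dot aU''.$$
Because $\mathcal A(te^{nt})=a(p+n)e^{nt}$, the last equation gives
$$\alpha\dot U=(c_0-qnt)e^{nt}+c_1(e^{nt}-e^{-pt}),\qquad c_0=\alpha\dot V_j(s)>0 .$$
Let $z=1-e^{-x}$. Up to a positive factor and an additive constant,
$$K_j=\frac{c_0-\Theta}{z},\qquad\Theta=\rho\,e^{-\bar nx}-q\beta\phi .\tag{C.4}$$

We claim that $\Theta_{zz}$ is first positive and then negative as $z$ increases, where either part may be empty. Put $\chi=\phi''+\phi'$ and $\zeta=2\phi'+\phi-1$, with primes denoting derivatives in $x$. Since $\Theta_{zz}=e^{2x}(\Theta''+\Theta')$, direct differentiation gives
$$e^{(\bar n-2)x}\Theta_{zz}=\beta\chi\,(1-qe^{\bar nx})-\bar nQ,\tag{C.5}$$
where
$$Q=\bar p\rho-\beta(1-2\phi')=\beta\zeta+\bar n(\bar px-\beta\phi).$$
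From $x=-\log(1-z)$ we get $\phi=\sum_{r\ge1}z^r/(r(r+1))$. Hence
$$\frac{\phi'}{1-z}=\sum_{r\ge0}\frac{z^r}{r+2},\qquad\frac\chi{1-z}=\sum_{r\ge0}\frac{2z^r}{(r+2)(r+3)},\qquad\frac\zeta{1-z}=\sum_{r\ge0}\frac{r\,z^r}{(r+1)(r+2)} .$$
The first series shows that $0<\phi'\le1/2$. The second has positive decreasing coefficients, so $\chi$ is positive and decreasing. The ratios $r(r+3)/(2(r+1))$ of the coefficients of the third series to those of the second are increasing. A ratio of power series with this property and a positive denominator sequence is increasing (Biernacki and Krzyż 1955). Thus $\zeta/\chi$ is increasing.

If $\beta<0$, the first expression for $Q$ is positive and $qe^{\bar nx}\le1$, so (C.5) is negative. If $\beta\ge0$, then $\bar px-\beta\phi$ is positive and strictly increasing, because $\bar p-\beta/2=1/2$. By the second expression, $Q/\chi$ is then strictly increasing. Since $q\ge0$, the right side of (C.5) divided by $\chi$ is strictly decreasing. This proves the claim.

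Finally, the derivative of (C.4) in $z$ is $(\Omega-c_0)/z^2$, where $\Omega=\Theta-z\Theta_z$. We have $\Omega(0)=0<c_0$ and $\Omega_z=-z\Theta_{zz}$. Hence $\Omega-c_0$ starts negative and has at most one zero, at which it becomes positive. So (C.4) first strictly decreases and then, possibly, strictly increases in $z$. Since $z$ decreases in $w$, the lemma follows. ∎
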